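\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\aff}{\operatorname{aff}}

\title{Short proofs on tetrahedra with minimum,\\ unit, and distinct volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of three results of Dumitrescu and T\'oth, chiefly of
their $O(n^{7/2})$ bound on unit-volume tetrahedra.
(i) A set of $n$ points in $\RR^3$ spans at most $4\binom n3$ tetrahedra of
minimum nonzero volume, and they can be listed in $O(n^3)$ time.
(ii) It spans $O(n^{7/2})$ tetrahedra of unit volume. Our proof has two
steps and uses only the Szemer\'edi--Trotter theorem. One more averaging step
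improves the bound to $O(n^{10/3})$.
(iii) A set of $n$ points spanning $\RR^d$ determines $\Omega(n)$ distinct
volumes of $d$-dimensional simplices.
\end{abstract}

\section{Introduction}

Many Erd\H{o}s-type problems in geometry ask how often a quantity can repeat
in a finite point set, or how few values it can take. After distances, the
most natural quantities are areas of triangles and volumes of simplices.

Erd\H{o}s and Purdy~\cite{ep} constructed sets of $n$ points in the plane with
$\Omega(n^2\log\log n)$ triangles of unit area, and proved an upper bound of
$O(n^{5/2})$. Later upper bounds include $O(n^{7/3})$ by Pach and
Sharir~\cite{ps}, $O(n^{44/19})$ by Dumitrescu, Sharir, and
T\'oth~\cite{dst}, and $O(n^{20/9})$ by Raz and Sharir~\cite{rs}.
Bra\ss, Rote, and Swanepoel~\cite{brs} showed that the minimum nonzero area
occurs $O(n^2)$ times. For noncollinear sets, Burton and Purdy~\cite{bp} gave
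a linear lower bound on the number of distinct areas, and Pinchasi~\cite{p}
found the exact minimum. Erd\H{o}s, Purdy, and Straus~\cite{eps} raised the
same question for simplices in $\RR^d$.

Dumitrescu and T\'oth~\cite{dt} treated all three problems in higher
dimensions. Their most demanding theorem is the $O(n^{7/2})$ bound on
unit-volume tetrahedra in $\RR^3$; we know of no later simplification or
improvement of it. Projecting along an edge turns the problem into a planar
incidence problem, but the projected points have multiplicities. To control
these, their proof separates degenerate from nondegenerate planes. It then uses
Beck's theorem and a bound on unit-area triangles to assign triangles to
auxiliary segments, and sums over four dyadic parameters.

\paragraph{Our contribution.}
Our main observation is that large multiplicities can be removed by a direct
count. If $c$ has large multiplicity in the projection along $ab$, then $c$
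lies on a rich line parallel to $ab$. There are few incidences with rich
lines, and such an incidence, together with $a$ and $d$, determines the vertex
$b$ of an oriented unit-volume tetrahedron $abcd$. This replaces all the
machinery above. It also leads to the stronger bound $O(n^{10/3})$.

We shorten the proofs of the other two results as well. For minimum volumes, a
single lemma gives both the bound and the algorithm, with no sweep of a
three-dimensional arrangement. For distinct volumes, we need neither the
higher-dimensional Beck theorem nor the planar results of~\cite{bp,p}.

Several ingredients are borrowed. Reading unit areas at a fixed vertex as
point-line incidences is due to Pach and Sharir~\cite{ps}. Classifying
triangles by the richness of the line through a vertex parallel to the
opposite side appears in~\cite{dst}. From~\cite{dt} we take the projection
along a segment, the slicing of its image by multiplicity, the plan of charging
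a minimum simplex to a facet and then packing the apexes, the last step in the
proof of Theorem~\ref{thm:distinct}, and, up to minor changes, all the
constructions.

\paragraph{Organization.}
Section~\ref{sec:tools} lists the classical tools. Sections~\ref{sec:min},
\ref{sec:unit}, and~\ref{sec:distinct} deal with minimum, unit, and distinct
volumes, and are independent of each other. The main proof is in
Section~\ref{sec:unit}. It needs only Theorem~\ref{thm:st},
Corollary~\ref{cor:rich}, and formula~\eqref{eq:proj}.

\section{Toolbox}\label{sec:tools}

Throughout, $S$ is a set of $n$ points.

\begin{theorem}[Szemer\'edi--Trotter~\cite{st}]\label{thm:st}
There is a constant $C$ such that $n$ points and $\ell$ lines in $\RR^d$ have
at most $C((n\ell)^{2/3}+n+\ell)$ incidences.
\end{theorem}

The statement in $\RR^d$ follows from the planar one by a generic projection.
A line is \emph{$k$-rich} if it contains at least $k$ points of $S$. Let $I_k$
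be the number of incidences between $S$ and its $k$-rich lines. The following
consequence is standard.

\begin{corollary}\label{cor:rich}
For real $k$ with $2\le k\le\sqrt n$, we have $I_k=O(n^2/k^2)$.
\end{corollary}
\begin{proof}
Each point of $S$ is on fewer than $n$ such lines, so $I_k\le n^2$. This settles
the case $k\le 2C$. There are at most $I_k/k$ such lines, so for $k>2C$
Theorem~\ref{thm:st} gives $I_k\le C(nI_k/k)^{2/3}+Cn+I_k/2$. Hence
$I_k=O(n^2/k^2+n)=O(n^2/k^2)$.
\end{proof}

\subsection{Projection along an edge}

Given distinct points $a,b\in\RR^3$, let $p\mapsto\tilde p$ be the orthogonal
projection onto a plane perpendicular to $ab$, with origin
$\tilde a=\tilde b$. With the appropriate orientation of this plane,
\begin{equation}\label{eq:proj}
\det(b-a,\,c-a,\,d-a)=|ab|\cdot\det(\tilde c,\tilde d).
\end{equation}
The absolute value of either side is $6\vol(abcd)$.

\subsection{Connecting lines}

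A \emph{connecting line} is a line through at least two of the given points.
The first result below is used only for the algorithm of
Section~\ref{sec:min}; its lists are read off from the dual line arrangement.
The second is used only in Section~\ref{sec:distinct}; it extends from the
plane to $\RR^d$ by a generic projection.

\begin{theorem}[Edelsbrunner--O'Rourke--Seidel~\cite{eos}]\label{thm:sort}
Given $n$ points in the plane, one can list for every point the connecting
lines through it in cyclic order, together with the points on each line, in
$O(n^2)$ total time and space.
\end{theorem}

\begin{theorem}[Weak Dirac theorem~\cite{b,st}]\label{thm:dirac}
There is a constant $\gamma>0$ such that, among any $n$ noncollinear points in
$\RR^d$, some point lies on at least $\gamma n$ connecting lines.
\end{theorem}

\section{Minimum volume tetrahedra}\label{sec:min}

\begin{theorem}\label{thm:min}
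Any $n$ points in $\RR^3$ span at most $4\binom n3$ tetrahedra of minimum
nonzero volume, and some sets span $\frac3{16}n^3-O(n^2)$ or more. These
tetrahedra can be listed in $O(n^3)$ time and $O(n^2)$ working space on a real
RAM.
\end{theorem}

\paragraph{Lower bound.}
Take $\{0,1\}^2\times\{1,\dots,m\}$ with $m=\lfloor n/4\rfloor$, and any
$n-4m$ further integer points. All volumes are multiples of $1/6$. Two
consecutive points of one column, with one point from each of two other
columns, give volume $1/6$. There are $12(m-1)m^2$ such choices.

\paragraph{Upper bound.}
After a shear $x\mapsto x+\varepsilon y+\varepsilon^2z$, the points have distinct
$x$-coordinates. (For $\varepsilon$, take a third of the ratio between the
smallest and the largest positive coordinate difference.) For $a,b\in S$ with
$x(a)<x(b)$, let $S_{ab}$ consist of the points $p\in S$ off the line $ab$ with
$x(a)<x(p)<x(b)$. Every nondegenerate tetrahedron has the form $abcd$ with
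$c,d\in S_{ab}$ for exactly one such pair, and
$\sum_{a,b}|S_{ab}|\le\binom n3$.

Fix $a,b$ and project along $ab$. In the image plane, choose a horizontal axis
through the origin that avoids the images of $S_{ab}$. For $p\in S_{ab}$, let
$p^*$ be whichever of $\pm\tilde p$ lies above this axis. The points $p^*$ lie
on rays from the origin, which we order from left to right. The
\emph{height} of a ray is the least height of a point $p^*$ on it. The points
$p\in S_{ab}$ attaining it are the \emph{representatives} of the ray.

\begin{lemma}\label{lem:rays}
Suppose that $c,d\in S_{ab}$ and that $abcd$ has the minimum nonzero volume
$V$. Then $c$ and $d$ represent two distinct rays, each of which has at most
two representatives. Every ray between these two is strictly higher than both.
\end{lemma}
\begin{proof}
By~\eqref{eq:proj}, $c^*$ and $d^*$ are linearly independent. For
$p\in S_{ab}$ write $p^*=\alpha c^*+\beta d^*$. Then $\vol(abpd)=|\alpha|V$ and
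$\vol(abcp)=|\beta|V$, so each of $|\alpha|,|\beta|$ is either $0$ or at least
$1$. Thus $c^*$ and $d^*$ are lowest on their rays. On a ray between them we
have $\alpha,\beta\ge1$, so $p^*$ is higher than both.

If the ray of $d$, say, had three representatives, two of them would satisfy
$\tilde p=\tilde q=\pm\tilde d$. Then $q-p=t(b-a)$, and the $x$-coordinates show
that $0<|t|<1$. This gives $\vol(acpq)=|t|V$, which is impossible.
\end{proof}

Break ties between the heights of the rays arbitrarily. Pair each ray with the
nearest lower ray on its left and with the nearest lower ray on its right, when
these exist. Call $abcd$ a \emph{candidate} if $c$ and $d$ represent paired
rays with at most two representatives each. By Lemma~\ref{lem:rays}, every
tetrahedron of minimum volume is a candidate. Given the representative $c$ of
the higher ray, there are at most four choices for $d$. So there are at most
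$4\sum_{a,b}|S_{ab}|\le4\binom n3$ candidates.

\paragraph{Reporting the tetrahedra.}
Fix $a$, and project the points to its right centrally from $a$ onto the plane
$x=x(a)+1$, merging equal images. Planes through $ab$ become lines through the
image of $b$. Hence one application of Theorem~\ref{thm:sort} lets us extract
the ordered rays of $S_{ab}$, for each $b$, in $O(n)$ time. A scan finds the
heights and the representatives. The nearest lower rays are found by the usual
stack scan in each direction: on reaching a ray, pop all higher rays, record
the top of the stack, and push the new ray. Thus the candidates with leftmost
vertex $a$ are generated in $O(n^2)$ time and space. We run through all $a$
twice, first to find the minimum volume and then to report the candidates that
attain it. This proves Theorem~\ref{thm:min}. \qed

\paragraph{Generalization to $k$-simplices in $d$-space.}
Here it is enough to charge each simplex to a largest facet.

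\begin{theorem}\label{thm:kmin}
For fixed $1\le k\le d$, the maximum number of $k$-simplices of minimum nonzero
volume spanned by $n$ points in $\RR^d$ is $\Theta(n^k)$.
\end{theorem}
\begin{proof}
\textbf{Lower bound.} The set
$\{0,e_1,\dots,e_{k-1}\}\times\{1,\dots,m\}\subset\ZZ^k$ spans $k(m-1)m^{k-1}$
simplices of volume $1/k!$, the least possible in $\ZZ^k$.

\textbf{Upper bound.} Assign each minimum simplex to a facet
$F=\{a_1,\dots,a_k\}$ of largest volume. All apexes $b$ assigned to $F$ are at
the same distance $h$ from $\aff F$. Write
$b=\sum_i\lambda_i(b)a_i+hu(b)$, where $\sum_i\lambda_i(b)=1$ and $u(b)$ is a
unit vector orthogonal to $\aff F$. The facet
$F_i=(F\setminus\{a_i\})\cup\{b\}$ projects to a simplex of volume
$|\lambda_i(b)|\vol(F)$ in $\aff F$, so $|\lambda_i(b)|\le1$.

If more than a suitable constant number of apexes are assigned to $F$, then by
the pigeonhole principle two of them, $b$ and $c$, have $|u(c)-u(b)|<1/2$ and
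$|\delta_j|<1/2$ for all $j$, where $\delta_j=\lambda_j(c)-\lambda_j(b)$. The
flats $\aff F_i$ have only $b$ in common, so $c\notin\aff F_i$ for some $i$.
The distance $h_i$ from $a_i$ to $\aff F_i$ is at least $h$, because $F$ is a
largest facet. In the identity
\[
c-b=\sum_j\delta_j(a_j-b)+h\,(u(c)-u(b)),
\]
the summands with $j\ne i$ are parallel to $\aff F_i$. So the distance from $c$
to $\aff F_i$ is less than $h_i/2+h/2\le h_i$. Then $F_i\cup\{c\}$ has smaller
positive volume than $F\cup\{b\}$, a contradiction.
\end{proof}

\section{Unit volume tetrahedra}\label{sec:unit}

\paragraph{Lower bound.}
Take $\lfloor n/2\rfloor$ points in a plane that span $\Omega(n^2\log\log n)$
unit-area triangles~\cite{ep}, and put the other points in a parallel plane at
distance $3$. This gives $\Omega(n^3\log\log n)$ tetrahedra of unit volume.

\paragraph{Upper bound.}
We first prove the bound of~\cite{dt}, and then sharpen the last line of the
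proof.

\begin{theorem}\label{thm:unit}
Any $n$ points in $\RR^3$ span $O(n^{7/2})$ tetrahedra of unit volume.
\end{theorem}
\begin{proof}
Assume $n\ge16$, and let $K$ be a parameter with $2\le K\le\sqrt n$. Call a
line \emph{heavy} if it contains more than $K$ points of $S$, and \emph{light}
otherwise. It suffices to count the quadruples $(a,b,c,d)\in S^4$ with
\[
\det(b-a,\,c-a,\,d-a)=6.
\]
For such a quadruple, consider the three lines of direction $ab$ through $a$,
$c$, and $d$. Put the quadruple in $\U_1$ if one of them is heavy, and in
$\U_2$ otherwise.

\medskip\noindent\textbf{Counting $\U_1$.}
Choose which of $a,c,d$ lies on the heavy line, then this point together with
the line, and then the other two of $a,c,d$. There are at most $3I_Kn^2$
choices. If $v$ is a direction vector of the line, then $b=a+tv$ with
$t\det(v,c-a,d-a)=6$, so $b$ is determined. By Corollary~\ref{cor:rich},
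\begin{equation}\label{eq:heavy}
|\U_1|=O(n^4/K^2).
\end{equation}

\medskip\noindent\textbf{Counting $\U_2$.}
Let $E$ be the set of ordered pairs of distinct points of $S$ that span a light
line. For a direction $v$ and an integer $1\le i\le K$, let $N_i(v)$ be the
number of light $i$-rich lines of direction $v$. Parallel lines are disjoint,
so $N_i(v)\le n/i$ and $\sum_iN_i(v)\le n$.

Fix $(a,b)\in E$ and project along $ab$. The light $i$-rich lines of this
direction become a set $P_i$ of $N_i=N_i(ab)$ points. The image of a light line
with $m$ points belongs to exactly $m$ of the sets $P_i$. Hence,
by~\eqref{eq:proj}, the number of pairs $(c,d)$ with $(a,b,c,d)\in\U_2$ equals
\[
\sum_{i,j\le K}\bigl|\{(p,q)\in P_i\times P_j:\ \det(p,q)=6/|ab|\}\bigr|.
\]
For $q=0$ the equation has no solution. For $q\ne0$ it says that $p$ lies on a
line, and distinct $q$ give distinct lines because the right side is a fixed
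nonzero number. By Theorem~\ref{thm:st}, the $(i,j)$ term is
$O((N_iN_j)^{2/3}+N_i+N_j)$. Summing over $i$, $j$, and $(a,b)$ gives
\begin{equation}\label{eq:light}
|\U_2|=O\Bigl(Kn^3+\sum_{i,j\le K}\ \sum_{(a,b)\in E}
\bigl(N_i(ab)N_j(ab)\bigr)^{2/3}\Bigr).
\end{equation}
Since $N_i\le n/i$ and $\sum_{i\le K}i^{-2/3}=O(K^{1/3})$, this is
$O(Kn^3+K^{2/3}n^{10/3})$. For $K=n^{1/4}$, both $|\U_1|$ and $|\U_2|$ are
$O(n^{7/2})$.
\end{proof}

The estimate $N_i\le n/i$ is wasteful: on average over the pairs $(a,b)$, one
gains another factor of $i$.

\begin{theorem}\label{thm:better}
Any $n$ points in $\RR^3$ span $O(n^{10/3})$ tetrahedra of unit volume.
\end{theorem}
\begin{proof}
Keep the notation above. A line with $m$ points carries
$m(m-1)=\sum_{k=2}^m2(k-1)$ ordered pairs. So at most
$2\sum_{2\le k\le K}kN_k(v)$ pairs of $E$ have direction $v$, and
\[
\sum_{(a,b)\in E}iN_i(ab)\ \le\ 2\sum_{2\le k\le K}\ \sum_v iN_i(v)\cdot kN_k(v),
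\]
where $v$ runs over the directions spanned by $S$. In the inner sum, bound the
factor with the smaller index by $n$. The other factor sums over $v$ to at most
$I_{\max(i,k)}$. By Corollary~\ref{cor:rich},
\[
\sum_{(a,b)\in E}iN_i(ab)=O\Bigl(\sum_{k\ge2}\frac{n^3}{\max(i,k)^2}\Bigr)
=O(n^3/i).
\]
As $N_i^{1/3}\le(n/i)^{1/3}$, we get $\sum_EN_i^{4/3}=O(n^{10/3}i^{-7/3})$.
The Cauchy--Schwarz inequality now yields
\[
\sum_{(a,b)\in E}\bigl(N_i(ab)N_j(ab)\bigr)^{2/3}
=O\bigl(n^{10/3}(ij)^{-7/6}\bigr).
\]
The series $\sum_{i,j}(ij)^{-7/6}$ converges. Thus \eqref{eq:heavy}
and~\eqref{eq:light} give $|\U_1|+|\U_2|=O(n^4/K^2+Kn^3+n^{10/3})$, and we take
$K=n^{1/3}$.
\end{proof}

\section{The number of distinct volumes}\label{sec:distinct}

In the set $\{0,e_1,\dots,e_{d-1}\}\times\{1,\dots,m\}\subset\RR^d$, the only
nonzero volumes of $d$-simplices are $j/d!$ with $1\le j<m$. So the following
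bound is tight up to a constant factor.

\begin{theorem}\label{thm:distinct}
Fix $d\ge1$. If $S\subset\RR^d$ lies in no hyperplane, then $S$ spans
$\Omega(n)$ full-dimensional simplices that have distinct volumes and share a
facet.
\end{theorem}
\begin{proof}
For $d=1$, use the leftmost point. Let $d\ge2$. We claim that for
$0\le j\le d-2$, some $j$-flat spanned by $S$ lies in at least $\gamma^{j+1}n$
of the $(j+1)$-flats spanned by $S$. For $j=0$ this is
Theorem~\ref{thm:dirac}. Given such a $j$-flat with $j<d-2$, project along it.
The spanned $(j+1)$-flats containing it become lines through the origin that
span $\RR^{d-j}$. Since $d-j\ge3$, a generic affine hyperplane cuts these lines
in a noncollinear set. The point of this set given by Theorem~\ref{thm:dirac}
corresponds to the required $(j+1)$-flat. This proves the claim.

Take the flat for $j=d-2$, spanned by a $(d-2)$-simplex $G\subset S$. From each
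spanned hyperplane through $G$, pick one point of $S\setminus\aff G$. Projecting
along $\aff G$ turns the chosen points into $m=\Omega(n)$ pairwise nonparallel
vectors in a plane, with $m\ge2$. For chosen points $p,q$, the volume of
$G\cup\{p,q\}$ is a fixed positive multiple of $|\det(\tilde p,\tilde q)|$.

Let $t\ge1$ be the maximum, over $p$, of the number of distinct nonzero values
of $|\det(\tilde p,\tilde q)|$. For each $p$, the $m$ vectors lie on at most
$2t+1\le3t$ lines parallel to $\tilde p$. Altogether we have $m^2$ incidences
between $m$ points and at most $3tm$ distinct lines. Theorem~\ref{thm:st} gives
$m^2=O(m^{4/3}t^{2/3}+mt)$, so $t=\Omega(m)$. The common facet is $G\cup\{p\}$
for a point $p$ attaining the maximum.
\end{proof}

\begin{thebibliography}{99}

\bibitem{b} J.~Beck, On the lattice property of the plane and some problems of
Dirac, Motzkin and Erd\H{o}s in combinatorial geometry,
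\emph{Combinatorica} 3 (1983), 281--297.

\bibitem{brs} P.~Bra\ss, G.~Rote, and K.~J.~Swanepoel, Triangles of extremal
area or perimeter in a finite planar point set,
\emph{Discrete Comput. Geom.} 26 (2001), 51--58.

\bibitem{bp} G.~R.~Burton and G.~Purdy, The directions determined by $n$ points
in the plane, \emph{J. London Math. Soc.} 20 (1979), 109--114.

\bibitem{dst} A.~Dumitrescu, M.~Sharir, and Cs.~D.~T\'oth, Extremal problems on
triangle areas in two and three dimensions,
\emph{J. Combin. Theory Ser. A} 116 (2009), 1177--1198; arXiv:0710.4109.

\bibitem{dt} A.~Dumitrescu and Cs.~D.~T\'oth, On the number of tetrahedra with
minimum, unit, and distinct volumes in three-space,
\emph{Combin. Probab. Comput.} 17 (2008), 203--224; arXiv:0710.3810.

\bibitem{eos} H.~Edelsbrunner, J.~O'Rourke, and R.~Seidel, Constructing
arrangements of lines and hyperplanes with applications,
\emph{SIAM J. Comput.} 15 (1986), 341--363.

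\bibitem{ep} P.~Erd\H{o}s and G.~Purdy, Some extremal problems in geometry,
\emph{J. Combin. Theory Ser. A} 10 (1971), 246--252.

\bibitem{eps} P.~Erd\H{o}s, G.~Purdy, and E.~G.~Straus, On a problem in
combinatorial geometry, \emph{Discrete Math.} 40 (1982), 45--52.

\bibitem{ps} J.~Pach and M.~Sharir, Repeated angles in the plane and related
problems, \emph{J. Combin. Theory Ser. A} 59 (1992), 12--22.

\bibitem{p} R.~Pinchasi, The minimum number of distinct areas of triangles
determined by a set of $n$ points in the plane,
\emph{SIAM J. Discrete Math.} 22 (2008), 828--831.

\bibitem{rs} O.~E.~Raz and M.~Sharir, The number of unit-area triangles in the
plane: theme and variations, \emph{Combinatorica} 37 (2017), 1221--1240;
arXiv:1501.00379.

\bibitem{st} E.~Szemer\'edi and W.~T.~Trotter, Extremal problems in discrete
geometry, \emph{Combinatorica} 3 (1983), 381--392.

\end{thebibliography}

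\end{document}
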